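# Exact influence spread by an alternating sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura and Nishino showed that, in a digraph with independently present arcs and a given path decomposition of width $k$, the probabilities that the vertices are reachable from a seed set can all be computed in $O((m+n)k^2 2^{k^2})$ time. We give a short, self-contained proof from two identities, a product and an alternating sum. The proof uses no reachability relations. It also replaces $2^{k^2}$ by $(k+3)^{k+1}$ and works for tree decompositions. Under the Exponential Time Hypothesis, the dependence $k^{O(k)}$ is optimal.

## 1. Introduction

Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ arcs, and let $S\subseteq V$ be a set of *seeds*. Each arc $e$ is independently *live* with probability $p_e$, and *dead* otherwise. Write $S\leadsto v$ if there is a path of live arcs from $S$ to $v$. The influence spread of $S$ in the independent cascade model is $\sum_{v\notin S}\Pr[S\leadsto v]$.

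A *path decomposition* is a sequence of *bags* $B_1,\dots,B_N\subseteq V$ such that every arc has both ends in some bag and every vertex occurs in a nonempty run of consecutive bags. Its *width* is $\max_i|B_i|-1$. We assume $N\le n$, since a bag in which no vertex occurs for the first time can be discarded as the input is read. As in earlier work, arithmetic operations have unit cost.

### Previous results

Maehara, Suzuki and Ishihata [1] compute $\Pr[S\leadsto v]$ for one vertex at a time. By the analysis in [2], this takes $O(mnk^22^{k^2})$ time for all vertices. The main theorem of [2] makes the time linear in the size of the graph.

**Theorem A (Nakamura and Nishino [2]).** *Given $G$, $S$, the probabilities $p_e$, and a path decomposition of width $k\ge1$, all the probabilities $\Pr[S\leadsto v]$, $v\in V$, can be computed in total time $O((m+n)\,k^2\,2^{k^2})$.*

Their proof uses two kinds of reachability matrices and three equivalences between decision diagrams. It tracks strongly connected components, prunes states, and combines three dynamic programs. It also needs two lemmas that count states and a separate treatment of vertices of degree one.

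For fixed treewidth, linear time for a single target follows from general results on probabilistic databases [3]. Požar [4] recently gave a direct algorithm for all targets, with a simpler proof than that of [2]. It passes distributions over reachability relations along a tree decomposition in two sweeps. It combines them by enumerating tuples of relations and taking transitive closures. Its running time is $n\,2^{O(k^2)}$ with an unspecified constant in the exponent, so as stated it does not imply Theorem A.

### What is new

**Theorem 1.** *The problem in Theorem A can be solved deterministically in time $O((m+n)\,k^2\,(k+3)^{k+1})$.*

This implies Theorem A, because $(k+3)^{k+1}\le 8\cdot2^{k^2}$ for all $k\ge1$. For $k=1,2,3$ the inequality reads $16\le16$, $125\le128$ and $1296\le4096$. For $k\ge4$ it follows from $k+3\le2^{k-1}$.

The main contribution is the proof. It is contained entirely in Section 2 and uses no outside result.

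The proofs in [1, 2, 4] record which boundary vertices reach which. We instead give the boundary vertices numerical labels, and record the probability that the labels extend to a labelling that never decreases along live arcs. Two parts of the graph are then combined by multiplying their tables entry by entry, and a vertex is removed by an alternating sum. There is one kind of table. No paths are spliced, no transitive closures or components are computed, and counting the states is immediate.

Section 3, which is not needed for Theorem 1, extends the bound to tree decompositions and proves conditional optimality. To my knowledge, no bound of the form $2^{o(k^2)}(m+n)$ was previously known.

### Borrowed ideas

The alternating sum is the one-dimensional step in Hadwiger's construction of the Euler characteristic [5, 6]. We apply it to a random version of Stanley's order polytope [7]. The two-sweep schedule is standard [8] and is also used in [4]. Ordered partitions of the whole vertex set appear in Buzacott's inclusion–exclusion formula for directed reliability [9]. Orderings and ordered partitions of a bag have been used as states for optimization problems [10, 11].

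## 2. Proof of Theorem 1

### Feasible labellings

A *labelling* of $X\subseteq V$ is a map $x:X\to[0,1]$. Let $A\subseteq E$. In a given outcome of the arcs, call $x$ *$A$-feasible* if it extends to a map $y:V\to[0,1]$ such that

$$y=1\text{ on }S,\qquad y(u)\le y(w)\ \text{ for every live arc }(u,w)\in A.$$

We call such a $y$ a *witness*. Define

$$F_A(x)=\Pr[\,x\text{ is }A\text{-feasible}\,].$$

For the labelling that gives the single vertex $v$ the label $0$, we have

$$\Pr[S\leadsto v]=1-F_E(v\mapsto0).\tag{1}$$

Indeed, a live path from $S$ to $v$ forces $y(v)=1$. If there is no such path, the indicator function of the set reachable from $S$ is a witness.

Call labellings $x,x'$ *similar* if $x'=\varphi\circ x$ for an increasing bijection $\varphi$ of $[0,1]$. Then $y$ is a witness for $x$ if and only if $\varphi\circ y$ is a witness for $x'$. So similar labellings are $A$-feasible in exactly the same outcomes.

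### Two identities

**Lemma 2 (forgetting a vertex).** *Let $x$ be a labelling of $X$, and let $v\notin X$. List the elements of $x(X)\cup\{0,1\}$ as $0=t_0<t_2<\dots<t_{2r}=1$, and let $t_{2j+1}$ be the midpoint of $t_{2j}$ and $t_{2j+2}$. Then*

$$F_A(x)=\sum_{j=0}^{2r}(-1)^j\,F_A(x,\,v\mapsto t_j).$$

*Proof.* Fix an outcome, and let $I$ be the set of $t\in[0,1]$ for which $(x,v\mapsto t)$ is $A$-feasible. Thus $x$ is $A$-feasible if and only if $I\neq\emptyset$.

The witnesses for $x$ form a compact convex subset of $[0,1]^V$, and $I$ is its projection to the coordinate $v$. So $I$ is empty or a closed interval. By similarity, each open gap $(t_{2j},t_{2j+2})$ is either contained in $I$ or disjoint from $I$.

Hence a nonempty $I$ equals $[t_{2a},t_{2b}]$ for some $a\le b$. This interval contains $b-a+1$ points $t_j$ with $j$ even and $b-a$ with $j$ odd. Therefore

$$\mathbf 1[I\ne\emptyset]=\sum_{j=0}^{2r}(-1)^j\,\mathbf 1[t_j\in I].$$

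Take expectations. ∎

For example, take the path $s\to u\to w$ with seed $s$ and arc probabilities $p,p'$. Giving $u$ the labels $0,\frac12,1$ in turn yields

$$F_E(w\mapsto0)=(1-p)-(1-p)(1-p')+(1-p')=1-pp'.$$

Say that a set of arcs *touches* a vertex if the vertex is an end of one of them.

**Lemma 3 (gluing).** *Let $B\subseteq V$, and let $A$ be the disjoint union of arc sets $A_0,A_1,\dots,A_d$. Suppose that $A_0$ touches only vertices of $B$, and that no vertex outside $B$ is touched by two of the sets. For $j\ge1$, let $Y_j\subseteq B$ contain all vertices of $B$ touched by $A_j$. Then, for every labelling $x$ of $B$,*

$$F_A(x)=g(x)\prod_{j=1}^dF_{A_j}(x|_{Y_j}),$$

*where*

$$g(x)=\mathbf 1[x=1\text{ on }S\cap B]\prod_{\substack{e=(u,w)\in A_0\\x(u)>x(w)}}(1-p_e).$$

*Proof.* Assume $x=1$ on $S\cap B$, since otherwise both sides vanish. We claim that $x$ is $A$-feasible if and only if

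- every arc $(u,w)\in A_0$ with $x(u)>x(w)$ is dead, and
- $x|_{Y_j}$ is $A_j$-feasible for each $j\ge1$.

These conditions are clearly necessary. If they hold, take a witness $y_j$ for each $j\ge1$. Let $y$ equal $x$ on $B$, equal $y_j$ on the vertices outside $B$ touched by $A_j$, and equal $1$ elsewhere. Then $y=1$ on $S$. Also $y$ agrees with $x$ on the vertices touched by $A_0$, and with $y_j$ on those touched by $A_j$. So $y$ is a witness for $x$.

The $d+1$ conditions depend on disjoint sets of arcs, so their probabilities multiply. ∎

### The algorithm

Assign each arc to the first bag containing both its ends. This is the later of the two bags in which its ends first occur. Let $E_i$ be the set of arcs assigned to $B_i$, and write $E_{\le i}$, $E_{\ge i}$ and $E_{>i}$ for the corresponding unions. Let $g_i$ be the function $g$ of Lemma 3 for $B=B_i$ and $A_0=E_i$.

Put $X_i=B_i\cap B_{i+1}$ for $0<i<N$, and $X_0=X_N=\emptyset$. On labellings of $X_i$, define

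$$L_i=F_{E_{\le i}},\qquad R_i=F_{E_{>i}}.$$

In particular $L_0=R_N=1$.

A vertex that occurs both in a bag of index at most $i$ and in a bag of index greater than $i$ lies in $X_i$. So Lemma 3 applies at $B_i$, with the earlier arcs attached along $X_{i-1}$ and the later arcs along $X_i$. On labellings of $B_i$, with restrictions left implicit, it gives

$$F_{E_{\le i}}=L_{i-1}\,g_i,\qquad F_{E_{\ge i}}=g_i\,R_i,\qquad F_E=L_{i-1}\,g_i\,R_i.\tag{2}$$

The algorithm has three steps. Vertices are forgotten one at a time, by Lemma 2.

1. For $i=1,\dots,N$, obtain $L_i$ from $L_{i-1}\,g_i$ by forgetting $B_i\setminus X_i$.
2. For $i=N,\dots,1$, obtain $R_{i-1}$ from $g_i\,R_i$ by forgetting $B_i\setminus X_{i-1}$.
3. For each vertex $v$, take the first bag $B_i$ containing $v$. Obtain $F_E(v\mapsto0)$ from $L_{i-1}\,g_i\,R_i$ by forgetting $B_i\setminus\{v\}$. Output $1-F_E(v\mapsto0)$.

The output is correct by (1), (2) and Lemma 2.

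### Running time

Let $D=\{0,\frac1{k+2},\frac2{k+2},\dots,1\}$ and $q=|D|=k+3$. Every labelling of at most $k+1$ vertices is similar to one with values in $D$: keep $0$ and $1$, and replace the $j$th smallest of the other distinct values by $j/(k+2)$. So we store each function on labellings of $X$ as an array indexed by $D^X$. A value needed in Lemma 2 is looked up in $O(k^2)$ time by first making this replacement.

Forming the three products (2), once for each bag $B_i$, takes $O((k+|E_i|)\,q^{k+1})$ time. Over all bags this is $O((kn+m)\,q^{k+1})$.

Forgetting one of $b+1$ vertices fills $q^b$ entries, each with at most $2b+3$ lookups. Forgetting any subset of a bag therefore takes time

$$O\Big(k^3\sum_{b=0}^kq^b\Big)=O(k^2q^{k+1}).$$

This is done $2N+n\le3n$ times. The total time is $O((m+n)k^2q^{k+1})$, which proves Theorem 1 and hence Theorem A. ∎

## 3. Two complements

### Tree decompositions

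In a tree decomposition the bags are indexed by the nodes of a tree, and the bags containing a given vertex form a nonempty subtree. Again every arc has both ends in some bag.

**Theorem 4.** *The bound of Theorem 1 also holds given a tree decomposition of width $k\geq 1$ with $O(n)$ bags.*

*Proof.* Replace each node of degree greater than three by a path of copies of its bag, one for each neighbour. The tree now has maximum degree at most three and still has $O(n)$ nodes. Root it. Assign each arc to the deeper of the two topmost bags of its ends; that bag contains both ends. Define $g_i$ as before.

For adjacent nodes $i\sim j$, let $E_{i\to j}$ be the set of arcs assigned to nodes on $i$'s side of the tree edge $ij$. Let $M_{i\to j}$ be $F_{E_{i\to j}}$ on labellings of $B_i\cap B_j$. A vertex that occurs on both sides of $ij$ lies in $B_i\cap B_j$. So, on labellings of $B_i$, Lemma 3 gives

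$$F_{E_{i\to j}}=g_i\prod_{h\sim i,\ h\ne j}M_{h\to i},\qquad F_E=g_i\prod_{h\sim i}M_{h\to i}.$$

Forgetting $B_i\setminus B_j$ in the first product gives $M_{i\to j}$. Compute these tables first towards the root and then away from it. Then apply step 3 to the second product. Each node needs at most four products of at most four factors, so the time analysis is unchanged. ∎

### The dependence on the width

Požar [4] shows that a summary of one outcome on a separator of size $k$ must be able to take $2^{\Omega(k^2)}$ values. This does not conflict with our bound. Our summary of one outcome is the $0/1$ vector of its feasible labellings, and this vector does take that many values. But it has only $k^{O(k)}$ coordinates, and we store only its expectation.

We finally show that $k^{O(k)}$ cannot be improved to $k^{o(k)}$, assuming the Exponential Time Hypothesis (ETH). Here the $p_e$ are rational and we count bit operations. Our algorithm loses only a polynomial factor in this model: every table entry is the probability of an event, so its denominator divides the product of the denominators of the $p_e$.

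We use the following result of Mannens and Nederlof [12, Theorem 1.1, at the point $(1,2)$]. Under ETH, given a connected undirected graph $H$ and a vertex ordering of cutwidth $c$, the connected spanning subgraphs of $H$ cannot be counted in time $c^{o(c)}|H|^{O(1)}$.

**Proposition 5.** *Under ETH, no algorithm computes $\Pr[\{s\}\leadsto t]$, given a path decomposition of width $k$, in time $k^{o(k)}$ times a polynomial in the input length.*

*Proof.* Let $H$ be as above, with ordering $v_1,\dots,v_n$. Let the $i$th bag consist of $v_i$ and the earlier vertices that have a neighbour among $v_i,\dots,v_n$. This is a path decomposition of width at most $c$.

Replace each edge by two opposite arcs, each of probability $1/2$. Fix a vertex $s$, and let $U$ be the set reachable from $s$. Then $U$ has the same distribution as the component of $s$ in a uniformly random spanning subgraph of $H$. To see this, grow either set from $s$ by repeatedly testing an untested arc, or edge, that leaves the current set. No edge is tested in both directions, so the two processes have the same law.

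Add a new vertex $t$ to every bag, and an arc of probability $1-z$ from every old vertex to $t$. The width is now at most $c+1$, and

$$1-\Pr[\{s\}\leadsto t]=\mathbb E\big[z^{|U|}\big].$$

This is a polynomial in $z$ of degree at most $n$. Its coefficient of $z^n$ is the number of connected spanning subgraphs of $H$ divided by $2^{|E(H)|}$. Evaluating at $z=0,\frac1n,\dots,1$ and interpolating recovers that number. An algorithm as in the statement would therefore contradict the result of [12]. ∎
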